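# Uniform Asymptotics for Cost Constrained Channels down to the Minimum Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the words of length $n$ and cost at most $t$ generated by a strongly connected, deterministic, cost-diverse graph. Lenz, Melczer, Rashtchian, and Siegel found the asymptotics of this number when $n/t$ is fixed and avoids two thresholds, and they left the upper threshold open. We obtain an asymptotic equivalent however $t$ varies with $n$, under the same hypotheses on the graph. A single saddle-point formula holds, with a uniform relative error, from the average cost down to a logarithmic distance from the minimum cost. The logarithmic order is best possible. Closer to the minimum, the count is asymptotic to a finite sum of positive Poisson-type terms. We also determine the capacity at the upper threshold, which can depend on the starting vertex. The main tool is a bound that excludes cancellation between coalescing eigenvalues of the cost-enumerator matrix.

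## I. Introduction

Shannon's discrete noiseless channel [1] is a finite labeled graph whose edges carry costs, such as the time needed to synthesize a nucleotide. The largest block code of length $n$ that starts at a vertex $v$ and respects a budget $t$ has some size $N_v(t,n)$. This paper determines the first-order behavior of that number for every budget.

### A. Background

*1) Fixed ratios of length to cost.* Lenz, Melczer, Rashtchian, and Siegel [2, Thm. III.8] used analytic combinatorics in several variables to evaluate $N_v(t,\alpha t)$ for each fixed $\alpha$ other than two thresholds $\alpha^{\mathsf{lo}}=1/T_{\rm ave}$ and $\alpha^{\mathsf{up}}=1/T_{\min}$. Here $T_{\rm ave}$ is the typical cost per edge, and $T_{\min}$ is the least cost per edge of a cycle. They left the case $\alpha=\alpha^{\mathsf{up}}$ open, even at the level of capacity [2, Rem. III.2].

When $t/n$ stays in a compact subset of the interior of its range, estimates of this kind also belong to the classical theory of finite Markov chains [3], [4], [5]. The form of the Gaussian transition at the mean is classical too [6]. We claim no novelty for that range alone. The methods used there need a spectral gap, which can close as $t/n\to T_{\min}$.

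*2) Budgets near the minimum.* For a graph with one vertex, the problem concerns $[z^k]f(z)^n$ with $k=o(n)$. The case $f'(0)\ne0$ is treated in [7], [8]. The closest work to ours is that of De Angelis [9], who allows $f'(0)=0$ and $k\asymp n^\delta$. His main term can vanish, in which case he obtains only an upper bound. He also leaves open the range where $k\to\infty$ more slowly than any power of $n$.

Jensen [10] studies the relative error of a saddle-point approximation for two-state chains near the boundary of the parameter range. For general graphs, the boundary results known to us concern growth rates, eigenvalues, and limiting measures [11], [12], [13], rather than asymptotic equivalents of the counts.

### B. Contributions

Call $s=t-nT_{\min}$ the *slack* of the budget. We prove the following.

1. One explicit formula gives $N_v(t,n)$ uniformly from $s=K\ln n$ up to and including $t=nT_{\rm ave}$ (Theorem III.2). The order $\ln n$ cannot be lowered.
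2. A second formula covers $s\le n^{\varepsilon}$ (Theorem III.3). Together with a reflection of the costs, the two theorems cover all budgets.
3. The capacity at $\alpha^{\mathsf{up}}$ has an explicit combinatorial value (Theorem III.1).

The first two results also hold for paths of cost exactly $t$. For one vertex, they settle both cases left by De Angelis when $f$ is a polynomial with nonnegative coefficients. His hypotheses also admit power series and some negative coefficients, which we do not treat.

### C. Technical Overview

*Spectral analysis near the minimum cost.* As $s/n\to0$, the saddle point tends to zero. Several eigenvalues may then merge with the Perron root, and new peaks may appear on the circle of integration. We locate these peaks by contracting the cycles of least mean cost. The idea of this reduction comes from min-plus perturbation theory [12] and zero-temperature renormalization [13].

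*Absence of cancellation.* The individual eigenvalue contributions can be much larger than their sum. We control the sum by combining a comparison inequality for powers of stochastic matrices with an interpolation argument in the spirit of Turán's power sum method [14].

*Small slack.* Here we count paths directly. A similar division between direct counting and the saddle-point method is used for scalar polynomials in [15].

## II. Preliminaries

### A. Labeled and Weighted Graphs

Throughout, $G$ is a strongly connected labeled graph with vertex set $\mathcal V$ and positive integer edge costs $\tau(e)$. Paths may repeat vertices and edges. We assume that $G$ is *deterministic*, so that distinct paths from a vertex generate distinct words. We also assume that $G$ is *cost-diverse*: some two paths with the same length and endpoints have different costs. The greatest common divisor of all such cost differences is the *cost period* $c_G$.

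**Definition II.1.** The *excess* of a path $p$ with $n$ edges is $\tau(p)-nT_{\min}$. An edge is *critical* if it lies on a cycle of excess zero. The critical edges form disjoint strongly connected subgraphs, called the *critical components*. We write $\rho_{\mathcal K}$ for the spectral radius of the adjacency matrix of a critical component $\mathcal K$, and $\rho_0=\max_{\mathcal K}\rho_{\mathcal K}$.

### B. Generating Functions

The *cost-enumerator matrix* has entries $P(x)_{ab}=\sum_{e:a\to b}x^{\tau(e)}$. With $\mathbf 1$ the all-ones column vector, the exact and cumulative counts are
$$
M_{vu}(t,n)=[x^t]\,[P(x)^n]_{vu},\qquad N_v(t,n)=[x^t]\,\frac{[P(x)^n\mathbf 1]_v}{1-x}.
$$
Write $\operatorname{sp}$ for the spectral radius. For $x>0$ put $\rho(x)=\operatorname{sp}P(x)$, and let $\Lambda(w)=\ln\rho(e^w)$ and $T_{\rm ave}=\Lambda'(0)$. Lemma VI.1 shows that $\Lambda''>0$ and that
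$$
\Lambda(w)=T_{\min}w+\ln\rho_0+\beta e^{\gamma w}(1+o(1))\qquad(w\to-\infty)\tag{1}
$$
for some $\beta>0$ and some rational $\gamma>0$. Set
$$
D=|\mathcal V|!,\qquad L=c_G\cdot D\cdot(\text{numerator of }\gamma).
$$

**Definition II.2.** A sequence indexed by $l$ is *regular* if, on each residue class to some modulus, it is either eventually zero or equal to $\kappa\, l^p\varrho^l(1+O(1/l))$ with $\kappa,\varrho>0$ and $p\in\mathbb N_0$.

Shifts and nonnegative linear combinations preserve regularity. The letters $c,C$ denote positive constants that may change from line to line. These and all implied constants depend only on the graph or matrix under discussion.

## III. Main Results

### A. Capacity at the Upper Threshold

As in [2], let $C_v(\alpha)=\limsup_{t\to\infty}t^{-1}\log_2N_v(t,\lfloor\alpha t\rfloor)$. Call a critical component *affordable from $v$* if some path from $v$ meets it and has total excess less than $T_{\min}$.

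**Theorem III.1.** *If some critical component is affordable from $v$, then*
$$
C_v(\alpha^{\mathsf{up}})=\alpha^{\mathsf{up}}\max\{\log_2\rho_{\mathcal K}:\mathcal K\text{ is affordable from }v\}.
$$
*Otherwise $N_v(t,\lfloor\alpha^{\mathsf{up}}t\rfloor)=0$ for all large $t$.*

### B. Precise Asymptotics

Define
$$
\Psi(\xi)=\xi\int_0^\infty e^{-\xi y-y^2/2}\,dy .
$$
Then $\Psi(\xi)=\xi\sqrt{\pi/2}+O(\xi^2)$ as $\xi\to0$, and $\Psi(\xi)=1+O(\xi^{-2})$ as $\xi\to\infty$.

**Theorem III.2.** *There are $K,\varepsilon>0$, depending only on $G$, with the following property. Let $n$ be large, and let $t$ be an integer with*
$$
nT_{\min}+K\ln n\le t\le nT_{\rm ave}.
$$
*Let $s=t-nT_{\min}$, let $x\in(0,1]$ solve $x\rho'(x)/\rho(x)=t/n$, and put $V=n\Lambda''(\ln x)$. Put $\ell=\ln n$ if $n^\varepsilon<s<n^{1-\varepsilon}$, and $\ell=1$ otherwise. Then, uniformly in $t$,*
$$
M_{vu}(t,n)=\frac{x^{-t}}{\sqrt{2\pi V}}\Bigg(\sum_{\zeta^L=1}\zeta^{-t}[P(\zeta x)^n]_{vu}\Bigg)\left(1+O\Big(\frac{\ell^K}{s}\Big)\right),\tag{2}
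$$
$$
N_v(t,n)=\frac{x^{-t}\,\Psi\big(\sqrt V\ln\frac1x\big)}{\sqrt{2\pi V}}\Bigg(\sum_{\zeta^L=1}\frac{\zeta^{-t}[P(\zeta x)^n\mathbf 1]_v}{1-\zeta x}\Bigg)\left(1+O\Big(\frac{\ell^K}{\sqrt s+(1-x)s}\Big)\right).\tag{3}
$$
*At $x=1$, the main term of (3) is read as its limit $\frac12[P(1)^n\mathbf 1]_v$.*

The errors are relative and tend to zero throughout the range. This remains true when the terms of the sum over $\zeta$ nearly cancel.

**Theorem III.3.** *Let $F$ be $N_v$ or $M_{vu}$, and let $s=t-nT_{\min}$.*

*(a) There are $\varepsilon,s_0>0$ and a modulus $L'$ with the following property. For each pair of residues of $(t,n)$ modulo $L'$, there is a finite, possibly empty, list of constants $\kappa_i,\beta_i>0$ and $a_i,b_i\in\mathbb Q$ such that*
$$
F(t,n)=\rho_0^{\,n}\Bigg(\sum_i\kappa_i\,n^{a_i}s^{b_i}\Big(\frac{e\gamma\beta_i n}{s}\Big)^{s/\gamma}\Bigg)\big(1+O(1/s)\big),
$$
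*uniformly for $s_0\le s\le n^\varepsilon$.*

*(b) For each fixed $s$, the sequence $n\mapsto F(nT_{\min}+s,n)$ is regular. Here it is set to zero when $nT_{\min}+s\notin\mathbb Z$.*

The proof obtains the constants from partial fraction expansions of finitely many explicit rational functions.

**Remark III.4 (all budgets are covered).** The slack takes values in a lattice, and the counts vanish for $s<-C$. The two theorems therefore cover every $t\le nT_{\rm ave}$. For larger $t$, use the costs $\tau^*=\tau_0-\tau$, where $\tau_0=1+\max_e\tau(e)$. Then
$$
M_{vu}(t,n)=M^*_{vu}(n\tau_0-t,n),\qquad N_v(t,n)=[P(1)^n\mathbf 1]_v-N_v^*(n\tau_0-t-1,n).
$$
The subtracted term is at most $\frac12+o(1)$ times the first term (Section VII-A), so relative errors are preserved.

**Remark III.5 (comparison with [2]).** For fixed $n/t\in(\alpha^{\mathsf{lo}},\alpha^{\mathsf{up}})$, the error in (3) is $O(1/t)$ and $\Psi=1+O(1/t)$. Keeping only the eigenvalues of modulus $\rho(x)$ recovers the formula of [2, Thm. III.8]. For fixed $n/t<\alpha^{\mathsf{lo}}$, Remark III.4 recovers the other formula of that theorem.

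The proofs of Theorems III.2 and III.3 use only that the coefficients of $P$ are nonnegative. They therefore apply also to integer-valued additive functionals of irreducible finite Markov chains, under the same diversity assumption.

### C. Examples

In each example, all edges have distinct labels.

**Example III.6 (the endpoint capacity depends on the vertex).** Give $v$ one loop of cost 1 and $v'$ two loops of cost 1. Join them in each direction by an edge of cost 2. Then $\alpha^{\mathsf{up}}=1$, $C_v(1)=0$, and $C_{v'}(1)=1$.

**Example III.7 (the formula of [2] is not uniform).** Take one vertex with $P(x)=x(1+x^2+x^{2j+1})$, where $j\ge1$. Here $c_G=1$ and $\gamma=L=2$. Suppose that $K\ln n\le s=o(n^{1-2/(2j+1)})$, so that $x\sim\sqrt{s/2n}$ and $nx^{2j+1}\to0$. By (3), the ratio of $N_v(t,n)$ to the main term of [2] at $\alpha=n/t$ is asymptotic to
$$
1+(-1)^s\,\frac{1-x}{1+x}\left(\frac{1+x^2-x^{2j+1}}{1+x^2+x^{2j+1}}\right)^n .
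$$
This tends to $2$ for even $s$ and to $0$ for odd $s$.

**Example III.8 (the logarithm is necessary).** Let $v$ be the first vertex of the graph with
$$
P(x)=x\begin{pmatrix}1+x&x^2\\x^2&1+2x\end{pmatrix}.
$$
For $s=\lfloor\frac12\ln n\rfloor$, the main term of (3) exceeds $N_v(t,n)$ by at least a positive power of $n$. Details are in Section VII-C.

## IV. Proof Outline

Section V collects facts about nonnegative matrices. Section VI shows that all relevant peaks lie at $L$-th roots of unity. We separate the paths by their cost modulo $L$, which leaves one peak per period in each class. We then write the generating polynomial of a class as $g_n(w)e^{n\Lambda(w)}$. The central estimate, Proposition VI.5, bounds $g_n$ on a complex disc in terms of its value at the real center. Section VII applies Fourier inversion to prove Theorem III.2. It then uses the reduced graph of Section VI-B to prove Theorem III.3.

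## V. Perron–Frobenius Theory

### A. Known Results

We use the following standard facts; see [16, Ch. 2 and 8] and [17, Ch. II].

**(F1)** An irreducible nonnegative matrix of period $d$ and spectral radius $\varrho$ has a positive eigenvector for $\varrho$. Its eigenvalues of maximum modulus are simple and equal $\varrho$ times the $d$-th roots of unity. A power whose exponent is a positive multiple of $d$ is block diagonal, with one primitive block per cyclic class, all of the same spectral radius. For a primitive matrix $B$, the powers $(B/\varrho)^l$ converge to a positive matrix. In particular, the eigenvalues of maximum modulus of any nonnegative matrix of order $m$ are its spectral radius times $m!$-th roots of unity.

**(F2)** For $x>0$ we have $\operatorname{sp}P(xe^{i\theta})\le\rho(x)$, with strict inequality unless $c_G\theta\in2\pi\mathbb Z$ [2, Sec. VI]. Indeed, by Wielandt's theorem, equality forces $e^{i\theta\tau(p)}$ to depend only on the length and endpoints of $p$.

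**(F3)** The eigenvalues of a polynomial matrix in $x=e^w$ are convergent Puiseux series near $x=0$. Thus they lie in a field $\mathbb K$ of convergent Laurent series in $e^{w/R}$, for some $R\in\mathbb N$. Each nonzero $f\in\mathbb K$ satisfies $f(w)\sim a\,e^{\operatorname{val}(f)w}$ as $\operatorname{Re}w\to-\infty$, uniformly in $\operatorname{Im}w$, with $a\neq0$. We set $\operatorname{val}(0)=\infty$.

**(F4)** If $B$ has order $m$ and $\operatorname{sp}B\le\varrho\le1$, then $\|B^n\|\le C_m\,n^m(1+\|B\|)^m\varrho^{n-m}$ for $n\ge m$. This follows from Schur triangularization.

### B. Powers of Nonnegative Matrices

The first lemma is a crude discrete analogue of the steepest increase property of phase-type densities [18]. Its constant does not depend on the entries of the matrix.

**Lemma V.1.** *Let $Q$ be stochastic of order $m$, and put $k_0=m^2\,m!$. For integers $0\le l\le n/k_0$, we have $Q^{n+m!\,l}\le m^{k_0+m!}Q^n$ entrywise.*

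*Proof.* Put $R=Q^l$. An entry of $R^{k_0+m!}$ is a sum of at most $m^{k_0+m!}$ products, each taken along a sequence of states. Cut the first $k_0$ steps of such a sequence into $m\cdot m!$ segments of $m$ steps. Each segment contains a closed piece of length between $1$ and $m$, and some length $j$ occurs in at least $m!$ segments.

Delete $m!/j$ of these pieces. This leaves a sequence of $k_0$ steps with the same endpoints, and it does not decrease the product. Hence $R^{k_0+m!}\le m^{k_0+m!}R^{k_0}$. Multiply by $Q^{n-k_0l}$. ∎

Part (a) of the next lemma is an instance of a known property of positive rational series [19].

**Lemma V.2.** *Let $B(z)$ be a polynomial matrix with nonnegative coefficients, irreducible for $z>0$. Suppose that $B(0)$ is block diagonal with irreducible or zero blocks, and that $\varrho_*=\operatorname{sp}B(0)>0$. Fix $a,b$ and put $f(i,l)=[z^i][B(z)^l]_{ab}$.*

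*(a) For fixed $i$, the sequence $f(i,\cdot)$ is regular.*

*(b) For $l\ge1$, we have $f(i,l)\le(Cl)^{i+1}\varrho_*^l$.*

*(c) For large $l$, either $f(\cdot,l)\equiv0$ or $f(i,l)\ge c\varrho_*^l$ for some $i\le C$.*

*Proof.* Let $m$ be the order of $B$.

(a) Write $B(z)^{m!}=B_0+B_+(z)$ with $B_+(0)=0$, and put $U(y)=(I-yB_0)^{-1}$. On a residue class of $l$ modulo $m!$, the sequence is a fixed nonnegative combination of coefficient sequences of entries of
$$
[z^{i'}]\sum_{p\le i'}U(y)\big(yB_+(z)U(y)\big)^p,\qquad i'\le i .
$$
By (F1), each nonzero entry of $U$ is either $1$ or a rational function with a unique pole of least modulus. That pole is positive, and the entry tends to $+\infty$ there from the left. A positive combination of products of such entries and powers of $y$ is therefore a polynomial or again has a unique, positive, dominant pole. Partial fractions give (a).

(b) At most $i$ of the $l$ factors contribute a positive power of $z$, and $\|B(0)^j\|\le C\varrho_*^j$. Thus $f(i,l)\le\sum_{p\le i}\binom lpC^{p+1}\varrho_*^l$.

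(c) Choose a vertex $a_*$ in a block of radius $\varrho_*$. For each residue of $l$ modulo $m!$ that admits a path from $a$ to $b$, fix one such path. Prefix to it $m!$ copies of a closed path from $a$ through $a_*$. Now insert at $a_*$ all closed paths of $B(0)$ of the remaining length. This length is a multiple of $m!$, so by (F1) their total weight is at least $c\varrho_*^l$. ∎

## VI. Spectral Properties near the Minimum Cost

### A. Reduced Costs and the Perron Root

Apply Lemma A.1 to $\tau-T_{\min}$ to obtain a potential $h$. Let $q$ be a common denominator of $T_{\min}$ and the values of $h$. The *reduced cost* of an edge $e:a\to b$ is
$$
\hat\tau(e)=q\big(\tau(e)-T_{\min}+h(a)-h(b)\big)\in\mathbb N_0 .
$$
It vanishes exactly on the critical edges. Let $\hat P(z)$ be the enumerator matrix of the reduced costs. Then $P(z^q)$ is diagonally similar to $z^{qT_{\min}}\hat P(z)$, and
$$
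M_{vu}(t,n)=[z^{q(s+h(v)-h(u))}]\,[\hat P(z)^n]_{vu}.\tag{4}
$$
The matrix $\hat P(0)$ is block diagonal. Its nonzero blocks are the adjacency matrices of the critical components.

**Lemma VI.1.** *We have $\Lambda''>0$, and (1) holds. The function $\Lambda$ is analytic within some distance $r>0$ of $(-\infty,0]$. For $0<x\le1$ and $|w-\ln x|\le r$,*
$$
\Lambda'(\ln x)-T_{\min}\asymp\Lambda''(\ln x)\asymp x^\gamma,\qquad |\Lambda'''(w)|+|\Lambda''''(w)|\le Cx^\gamma .
$$

*Proof.* The Perron root is simple, so it and a positive eigenvector $\psi$ depend analytically on real $w$. The numbers $p_e=e^{w\tau(e)-\Lambda}\psi_b/\psi_a$, for $e:a\to b$, sum to one at each vertex $a$. Differentiate this identity twice and average over the stationary distribution $\pi$. The result is
$$
\Lambda''=\sum_{e:a\to b}\pi_ap_e\big(\tau(e)-\Lambda'+(\ln\psi_b)'-(\ln\psi_a)'\big)^2 .
$$
If this vanished, the cost of a path would depend only on its length and endpoints. Hence $\Lambda''>0$.

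Next, $\rho(x)=x^{T_{\min}}\operatorname{sp}\hat P(x^{1/q})$, and the last factor tends to $\rho_0$. By analyticity, $\rho$ coincides with one Puiseux branch for small $x$. Thus $\Lambda(w)-T_{\min}w-\ln\rho_0$ is a convergent series of positive valuation. Since $\Lambda''>0$, this series is nonzero and has a positive leading coefficient. This gives (1) and the estimates for small $x$. Compactness gives the rest. ∎

In the setting of Theorem III.2, it follows that
$$
s\asymp V\asymp nx^\gamma,\qquad x\ge n^{-C}.\tag{5}
$$

### B. The Reduced Graph

Let $A(z)$ be any one of the primitive diagonal blocks of $(\hat P(z)/\rho_0)^D$. By (1), its Perron root is $1+D\beta z^{q\gamma}(1+o(1))$. Write $A=A_0+A_+(z)$ with $A_0=A(0)$.

The matrix $A_0$ splits into *cells*, each primitive or a $1\times1$ zero block. Call a cell *heavy* if its spectral radius is 1, and *light* otherwise. A heavy cell exists, because a critical component of radius $\rho_0$ meets every cyclic class of $G$.

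Put $U(y)=(I-yA_0)^{-1}$. Let $\hat U(Y)$ be the block diagonal matrix equal to $Y\lim_lA_0^l$ on heavy cells and to $U(1)$ on light cells. Its entries within a cell have positive coefficients. For $a,b$ in one cell,
$$
U(y)_{ab}=\hat U\Big(\frac1{1-y}\Big)_{ab}\,\phi_{ab}(y),\qquad\phi_{ab}(1)=1,\tag{6}
$$
where $\phi_{ab}$ is analytic on a disc about $0$ of radius greater than 1.

Set $W(z,Y)=A_+(z)\hat U(Y)$, and let $\mathcal V_+$ index the nonzero rows of $A_+$. Since $A$ is irreducible and $A_+\ne0$, every cell meets $\mathcal V_+$.

The *reduced graph* $\Gamma$ has vertex set $\mathcal V_+$. Each monomial $\kappa z^iY^j$ of $W_{ab}$ gives an edge $a\to b$ of *weight* $\kappa$, *length* $i\ge1$, and *gain* $j\in\{0,1\}$. For $a,b\in\mathcal V_+$, take a path of $A$ from $a$ to $b$ that begins with a step of $A_+$, and cut it before each such step. This gives a nonempty path of $\Gamma$. So $\Gamma$ is strongly connected and has a cycle of positive gain.

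Let $\gamma_*$ be the least ratio of length to gain over these cycles. Apply Lemma A.1 to the edge function $\text{length}-\gamma_*\cdot\text{gain}$, and call the resulting nonnegative numbers *defects*.

**Lemma VI.2.** *We have $\gamma_*=q\gamma$. As $\operatorname{Re}w\to-\infty$, each eigenvalue of $A(e^{w/q})$ either has a limit of modulus less than 1 or has the form*
$$
\lambda_j=1+b_je^{\gamma w}+o(|e^{\gamma w}|),\qquad|b_j|\le D\beta .
$$
*If $|b_j|=D\beta$, then $b_j/(D\beta)$ is a $D$-th root of unity.*

*Proof.* The limit $\lambda_j^0$ of $\lambda_j$ is an eigenvalue of $A_0$, so it is 1 or has modulus less than 1. In the first case, if $\lambda_j\not\equiv1$, choose $\operatorname{Im}w$ to make the leading term of $\lambda_j-1$ positive. Since $|\lambda_j|$ is at most the Perron root at $\operatorname{Re}w$, the stated expansion follows. The Perron root itself has $b_j=D\beta$.

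Let $W_0$ and $W_1$ be the weighted adjacency matrices of the zero-defect edges of gain 0 and 1, respectively. A cycle of gain zero has positive defect, so $W_0$ is nilpotent. Thus $B=(I-W_0)^{-1}W_1$ is nonnegative. It is not nilpotent, because a cycle of defect zero exists.

Fix $Y\neq0$, put $y=1-z^{\gamma_*}/Y$, and let $z\downarrow0$ in
$$
\prod_j\frac{1-y\lambda_j}{1-y\lambda_j^0}=\det\big(I-yA_+(z)U(y)\big).
$$
The determinant may be restricted to $\mathcal V_+$. By (6), an edge of $\Gamma$ contributes its weight times $z^{\text{length}-\gamma_*\text{gain}}Y^{\text{gain}}(1+o(1))$ to the corresponding entry. A diagonal conjugation turns the exponent of $z$ into the defect. The right side therefore tends to $\det(I-W_0-YW_1)=\det(I-YB)$.

On the left, the factors with $\lambda_j^0\ne1$ tend to 1. The others equal $1-yYz^{-\gamma_*}(\lambda_j-1)$, and $z^{-\gamma_*}(\lambda_j-1)$ has a limit $b_j'\in\mathbb C\cup\{\infty\}$. For all but finitely many $Y$, no factor tends to zero. Hence every $b_j'$ is finite, and
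$$
\prod_j(1-b_j'Y)=\det(I-YB).
$$
Finiteness for the Perron root gives $\gamma_*\le q\gamma$. Since $B$ is not nilpotent, some $b'_j$ is nonzero, which gives $\gamma_*\ge q\gamma$. So $b_j'=b_j$, and the nonzero $b_j$ are the nonzero eigenvalues of $B$. Apply (F1) to $B$, whose order is at most $|\mathcal V|$. ∎

### C. Costs Modulo $L$

Form the *lifted graph* on $\mathcal V\times\mathbb Z_L$. For each edge $e:a\to b$ of $G$, it has edges $(a,i)\to(b,i+\tau(e))$ of cost $\tau(e)$. Each edge lies on a cycle, obtained by traversing a cycle of $G$ a total of $L$ times. So the lifted graph is a disjoint union of strongly connected graphs.

Let $\tilde P(x)$ be its enumerator matrix, of order $m=L|\mathcal V|$. By the discrete Fourier transform, $\tilde P(x)$ is similar to $\bigoplus_{\zeta^L=1}P(\zeta x)$. For $x>0$, lift the Perron vector $\psi$ of $P(x)$. This gives the stochastic matrix
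$$
Q(x)_{ab}=\frac{\tilde P(x)_{ab}\,\psi_b}{\rho(x)\,\psi_a}.
$$
Let $\nu_1,\dots,\nu_m\in\mathbb K$ be the eigenvalues of $(e^{-\Lambda(w)}\tilde P(e^w))^{m!}$, and put $\mu_j=\operatorname{val}(\nu_j-1)$.

Part (a) below reflects the Dmitriev–Dynkin restriction on eigenvalues of stochastic matrices near 1 [20].

**Lemma VI.3.** *(a) There are $x_1\in(0,1)$ and $r>0$ such that, for $x\le x_1$ and $|w-\ln x|\le r$,*
$$
|\nu_j(w)|\le e^{-cx^{\mu_j}},\qquad\text{and, if }\mu_j>0,\qquad|\ln\nu_j(w)|+|(\ln\nu_j)'(w)|\le Cx^{\mu_j}.
$$
*(b) For each fixed $x_1>0$, the powers of $e^{-\Lambda(w)}\tilde P(e^w)$ are uniformly bounded on a complex neighborhood of $[\ln x_1,0]$.*

*Proof.* (a) On the real axis, $\nu_j$ is an eigenvalue of $Q(x)^{m!}$, so $|\nu_j|\le1$. The stochastic matrices of order $m$ form a compact set. By (F1), the limit of $\nu_j$ is therefore 1 or has modulus less than 1. This settles the case $\mu_j=0$. The case $\mu_j=\infty$ is trivial.

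Otherwise $\ln\nu_j\sim-a_je^{\mu_jw}$ with $a_j\ne0$ and $\operatorname{Re}a_j\ge0$. For each $y>0$, we have $\nu_j(\ln x)^{\lfloor yx^{-\mu_j}\rfloor}\to e^{-ya_j}$ as $x\to0$. By compactness, this limit is an eigenvalue of a stochastic matrix. If $\operatorname{Re}a_j=0$, then (F1) would make it a root of unity for every $y$, which is impossible. So $\operatorname{Re}a_j>0$, and the bounds follow for small $r$ and $x_1$.

(b) Consider one component of the lifted graph. For real $w$, its normalized eigenvalues of maximum modulus are simple and are fixed roots of unity. They remain eigenvalues for complex $w$ by the identity theorem. Near the compact interval they remain simple, and the other eigenvalues stay in a smaller disc. ∎

**Lemma VI.4.** *For $0<x\le1$ and $|\theta|\le\pi/L$, we have $\operatorname{sp}\tilde P(xe^{i\theta})\le\rho(x)e^{-cx^\gamma\theta^2}$.*

*Proof.* For $|\theta|\le r$ with $r$ small, Lemma VI.3 bounds the left side by $|e^{\Lambda(\ln x+i\theta)}|$. Lemma VI.1 then gives the claim.

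It remains to bound $\operatorname{sp}P(xe^{i\theta'})$ for $\theta'\in[0,2\pi]$ at distance at least $r$ from $\frac{2\pi}L\mathbb Z$. By Lemma VI.2, the equation $b_je^{i\gamma\theta'}=D\beta$ forces $D\gamma\theta'\in2\pi\mathbb Z$, and hence $L\theta'\in2\pi\mathbb Z$. On our compact set we therefore have $\operatorname{Re}(b_je^{i\gamma\theta'})\le D\beta-c$, for every $j$ and every block $A$. This proves the claim for small $x$. For the remaining $x$, use (F2), the fact that $c_G$ divides $L$, and compactness. ∎

### D. Absence of Cancellation

Let $Z_n(x)=[\tilde P(x)^n]_{ab}$ be a fixed entry, and put $g_n(w)=Z_n(e^w)e^{-n\Lambda(w)}$. For $x>0$ we have $g_n(\ln x)=[Q(x)^n]_{ab}\,\psi_a/\psi_b$. We first note that, for large $n$ and $0<x\le1$,
$$
Z_n\not\equiv0\quad\Longrightarrow\quad g_n(\ln x)\ge cx^C.\tag{7}
$$
Indeed, the eigenvector equation and strong connectivity show that all ratios of entries of $\psi$ are at least $cx^C$. The same then holds for the positive entries of $Q$. Fix a large multiple $n_1$ of $m!$. Every state reached from $a$ in $n-n_1$ steps lies in the cyclic class of $b$, and so reaches $b$ in $n_1$ steps with probability at least $cx^C$.

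**Proposition VI.5.** *Assume the hypotheses of Theorem III.2, with $\varepsilon$ small and $K$ large, and put $w_0=\ln x$. If $Z_n\not\equiv0$, then*
$$
|g_n(w)|\le C\ell^{m^2+m}g_n(w_0)\qquad\text{for }|w-w_0|\le r/\ell .
$$
*The constants $C,r>0$ do not depend on $K$.*

*Proof.* For $x$ above any fixed $x_1>0$, use Lemma VI.3(b) and (7). We may therefore assume that $x$ is small.

Write $n=n_0+m!\,k$ with $0\le n_0<m!$, and put $f_l=g_{n_0+m!\,l}$. Let $E$ be the shift $l\mapsto l+1$. By the Cayley–Hamilton theorem, $\prod_j(E-\nu_j)f=0$.

*Step 1: clusters.* Put $i\sim j$ if $kx^{\operatorname{val}(\nu_i-\nu_j)}\le1$. This is an equivalence relation, by the ultrametric inequality. Call its classes *clusters*. The polynomials $\prod_{j\in\mathcal C}(E-\nu_j)$ of distinct clusters $\mathcal C$ are coprime over $\mathbb K$. Hence $f=\sum_{\mathcal C}f^{\mathcal C}$, where $f^{\mathcal C}$ is annihilated by the polynomial of $\mathcal C$.

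Only finitely many partitions and residues $n_0$ can occur. The initial values used below, and the differences $\nu_i-\nu_j$, thus belong to a fixed finite subset of $\mathbb K$. We take $x_1$ so small that each nonzero one is comparable to its leading term for $\operatorname{Re}w\le\ln x_1+r$.

If $kx^{\mu_i}>1$ and $j\sim i$, then $\mu_j=\mu_i$. Call a cluster *negligible* if its members satisfy $kx^{\mu_j}\ge K_1\ln n$, and *active* otherwise. For a negligible cluster, apply (F4) to its companion matrix. With (5) and Lemma VI.3(a), this gives $|f_k^{\mathcal C}(w)|\le n^{C-cK_1}$. By (7), we can fix $K_1\geq1$ so that this is at most $f_k(w_0)$.

Every member of an active cluster satisfies
$$
kx^{\mu_j}\le K_1\ell.\tag{8}
$$
This is clear if $\ell=\ln n$. If $s\ge n^{1-\varepsilon}$ and $\varepsilon$ is small, then (5) shows that all indices with $\mu_j<\infty$ are negligible. Suppose finally that $K\ln n\le s\le n^\varepsilon$. Then $\mu_j\le\gamma$ gives $kx^{\mu_j}\ge cs\ge K_1\ln n$ for large $K$, while $\mu_j>\gamma$ gives $kx^{\mu_j}\le1$ for small $\varepsilon$.

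*Step 2: moving to the real point.* Fix an active cluster $\mathcal C$ of size $p$, and one of its eigenvalues $\nu$. Define the operator $T=k(\nu^{-1}E-1)$ and the vectors
$$
\Xi_l=\big((T^if^{\mathcal C})_l\big)_{0\le i<p}.
$$
Then $\Xi_{l+1}=\nu(I+X/k)\Xi_l$, where $X$ is the companion matrix with roots $k(\nu_j/\nu-1)$, $j\in\mathcal C$. These roots are bounded, so $\|X\|\le C$ and
$$
\|\Xi_k(w)\|\asymp|\nu(w)|^k\|\Xi_0(w)\|.
$$
Each coordinate of $\Xi_0$ is a power of $k$ times a fixed element of $\mathbb K$. Hence $\|\Xi_0(w)\|\le C\|\Xi_0(w_0)\|$. By (8) and Lemma VI.3(a), we also have $|\nu(w)|^k\le C|\nu(w_0)|^k$ for $|w-w_0|\le r/\ell$. Therefore
$$
|f_k^{\mathcal C}(w)|\le C\|\Xi_k(w_0)\|.\tag{9}
$$

*Step 3: isolating the cluster.* From now on, all quantities are evaluated at $w_0$. Let $d=\lfloor\varepsilon_0k/\ell\rfloor$, where $\varepsilon_0$ is a small constant. Lemma V.1 gives
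$$
0\le f_{k+id}\le Cf_k\qquad(0\le i\le2m).\tag{10}
$$
We claim that $|\nu_i^d-\nu_j^d|\ge c/\ell$ for $i\in\mathcal C$ and $j\notin\mathcal C$. By (8), $|d\ln\nu_i|\le C\varepsilon_0$. If $dx^{\mu_j}\ge\sqrt{\varepsilon_0}$, then $|\nu_j^d|\le e^{-c\sqrt{\varepsilon_0}}$, and the claim holds for small $\varepsilon_0$. Otherwise $\mu_j>0$ and $|d\ln\nu_j|\le C\sqrt{\varepsilon_0}$. In that case
$$
|\nu_i^d-\nu_j^d|\ge cd\,|\nu_i-\nu_j|\ge cd/k,
$$
because $i\not\sim j$. This proves the claim.

The polynomials $\chi_1(Y)=\prod_{i\in\mathcal C}(Y-\nu_i^d)$ and $\chi_2(Y)=\prod_{j\notin\mathcal C}(Y-\nu_j^d)$ have bounded coefficients. Their resultant has modulus at least $c\ell^{-m^2}$. Cramer's rule gives an identity $\vartheta_1\chi_1+\vartheta_2\chi_2=1$ in which $\vartheta_2\chi_2$ has degree less than $m$ and coefficients $O(\ell^{m^2})$.

Now $\chi_1(E^d)$ annihilates $f^{\mathcal C}$, and $\chi_2(E^d)$ annihilates $f-f^{\mathcal C}$. Thus $f^{\mathcal C}=(\vartheta_2\chi_2)(E^d)f$. By (10),
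$$
|f^{\mathcal C}_{k+id}|\le C\ell^{m^2}f_k\qquad(0\le i<p).\tag{11}
$$

*Step 4: recovering $\Xi_k$.* Put $X_d=\frac kd\big((I+X/k)^d-I\big)=X+O(\varepsilon_0)$. Let $\mathbf e_0,\dots,\mathbf e_{p-1}$ be the coordinate row vectors. By (11),
$$
\mathbf e_0X_d^i\,\Xi_k=(k/d)^i\big((\nu^{-d}E^d-1)^if^{\mathcal C}\big)_k=O(\ell^{m^2+m}f_k)\qquad(0\le i<p).
$$
Since $X$ is a companion matrix, $\mathbf e_0X_d^i=\mathbf e_i+O(\varepsilon_0)$. For small $\varepsilon_0$, these rows form a matrix with bounded inverse. Hence $\|\Xi_k\|\le C\ell^{m^2+m}f_k$. Combine this with (9) and sum over the clusters. ∎

## VII. Coefficient Asymptotics

### A. Proof of Theorem III.2

Take $K\ge m^2+m+2$. Fix $u$ and an integer $t'$ with $t-L<t'\le t$. Let $Z_n=Z_n^{u,t'}$ be the entry of $\tilde P^n$ from $(v,0)$ to $(u,t'\bmod L)$. Thus
$$
Z_n^{u,t'}(x)=\frac1L\sum_{\zeta^L=1}\zeta^{-t'}[P(\zeta x)^n]_{vu}.\tag{12}
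$$
If $Z_n\equiv0$, this class contributes nothing to either side of the theorem. Otherwise, choose a path $p$ of the class with probability $x^{\tau(p)}/Z_n(x)$, and let $S$ be its cost.

**Lemma VII.1.** *Uniformly in $\eta>0$,*
$$
(1-e^{-L\eta})\sum_{j\ge0}e^{-L\eta j}\Pr(S=t'-Lj)=\frac{L\,\Psi(\eta\sqrt V)}{\sqrt{2\pi V}}\left(1+O\Big(\frac{\ell^K}s+\frac{\ell^K}{\sqrt s+\eta s}\Big)\right).
$$

*Proof.* Let $\varphi(\theta)=\mathbb E\,e^{i\theta(S-t')}$ for $|\theta|\le\pi/L$, and let $\varphi=0$ elsewhere. We claim that, for all real $\theta$,
$$
\varphi(\theta)=e^{-V\theta^2/2}(1+a_1\theta+a_3\theta^3)+O\big(\ell^K\theta^2e^{-cs\theta^2}\big),\tag{13}
$$
where $a_1=O(\ell^K)$ and $a_3=O(s)$.

For $|\theta|\le r/(2\ell)$, the equation $n\Lambda'(w_0)=t$ gives
$$
\varphi(\theta)=e^{i(t-t')\theta}\frac{g_n(w_0+i\theta)}{g_n(w_0)}\cdot\exp\Big(n\big(\Lambda(w_0+i\theta)-\Lambda(w_0)-i\theta\Lambda'(w_0)\big)\Big).
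$$
By Proposition VI.5 and Cauchy's estimates, the factor before the dot is $1+a_1\theta+O(\ell^K\theta^2)$. By Lemma VI.1, with $r$ small, the factor after it is
$$
e^{-V\theta^2/2}(1+a_3\theta^3)+O\big((s\theta^4+s^2\theta^6)e^{-V\theta^2/4}\big).
$$
Multiply these and absorb powers of $s\theta^2$ into the exponential. This gives (13) in this range.

For $|\theta|>r/(2\ell)$, Lemma VI.4, (F4), (5), and (7) give $|\varphi(\theta)|\le n^Ce^{-cs\theta^2}$. Here $s\theta^2\ge\frac14r^2K\ln n$. For large $K$, both $\varphi$ and the main term of (13) are therefore $O(\theta^2e^{-c's\theta^2})$. This proves (13).

By Fourier inversion, the left side of the lemma equals
$$
\frac L{2\pi}\int_{-\pi/L}^{\pi/L}\frac{1-e^{-L\eta}}{1-e^{-L(\eta-i\theta)}}\,\varphi(\theta)\,d\theta .
$$
Put $k(z)=z/(1-e^{-Lz})$. The fraction in the integrand is $\frac\eta{\eta-i\theta}\cdot\frac{k(\eta-i\theta)}{k(\eta)}$. We have $k(\eta)\ge1/L$, and $k',k''$ are bounded for $\operatorname{Re}z\ge0$, $|\operatorname{Im}z|\le\pi/L$. So the second factor is $1+b\theta+O(\theta^2)$ with $b=O(1)$, uniformly in $\eta$. Multiplication by it preserves the form of (13).

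It remains to integrate (13) against $\eta/(\eta-i\theta)$ over $\mathbb R$. Writing this kernel as $\int_0^\infty\eta e^{-(\eta-i\theta)y}dy$, we obtain
$$
\frac1{2\pi}\int\frac{\eta\,e^{-V\theta^2/2}}{\eta-i\theta}\,d\theta=\frac{\Psi(\eta\sqrt V)}{\sqrt{2\pi V}}\asymp\min(\eta,s^{-1/2}).
$$
The odd terms of (13) pair only with the odd part $i\eta\theta/(\eta^2+\theta^2)$ of the kernel. They contribute $O(\ell^K\min(\eta s^{-1/2},\eta^{-1}s^{-3/2}))$. The kernel has modulus at most $\min(1,\eta/|\theta|)$, so the remainder contributes $O(\ell^K\min(\eta s^{-1},s^{-3/2}))$. Divide by the main term. ∎

The class contains $x^{-t'+Lj}Z_n(x)\Pr(S=t'-Lj)$ paths of cost $t'-Lj$. Taking $t'=t$ and $\eta\to\infty$ in the lemma, and using (12), proves (2).

Next take $\eta=\ln(1/x)\ge1-x$, or let $\eta\downarrow0$ if $x=1$. Sum over $u$ and $t'$. Up to the relative error in (3), the count $N_v(t,n)$ equals
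$$
\frac{L\,\Psi(\eta\sqrt V)}{\sqrt{2\pi V}\,(1-x^L)}\sum_u\sum_{j=0}^{L-1}x^{j-t}Z_n^{u,t-j}(x).\tag{14}
$$
The relative error survives the summation because every term is nonnegative. Substitute (12) and use $\sum_{j<L}(\zeta x)^j=(1-x^L)/(1-\zeta x)$. This proves (3). ∎

For Remark III.4, take $t=\lfloor nT_{\rm ave}\rfloor$, so that $\eta=O(1/n)$. The prefactor in (14) is then $\frac12+O(n^{-1/2})$. Proposition VI.5 and Taylor's formula give $x^{-t'}Z_n(x)=Z_n(1)(1+O(1/n))$. Thus $N_v(t,n)=(\frac12+O(n^{-1/2}))[P(1)^n\mathbf 1]_v$. Apply this to the costs $\tau^*$, and use monotonicity in $t$.

### B. Proofs of the Other Theorems

*Proof of Theorem III.3.* Part (b) follows from (4) and Lemma V.2(a), applied to $\hat P$.

For (a), write $n=Dk+n_0$ with $0\le n_0<D$, and let $A$ be the block of Section VI-B that contains $v$. Split off the last $n_0$ edges in (4). This expresses $\rho_0^{-n}F(t,n)$ as a fixed nonnegative combination of numbers
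$$
[z^\sigma][A(z)^k]_{vb}\qquad\text{or}\qquad[z^\sigma]\frac{[A(z)^k]_{vb}}{1-z},\qquad\text{with }\sigma=qs+\text{const}.\tag{15}
$$
The first form occurs for $M_{vu}$ and the second for $N_v$. It suffices to treat one such number. We take $\varepsilon\le1/4$, so that $\sigma\le k^{1/3}$.

*Step 1: passing to the reduced graph.* Put $\omega(\sigma,j)=[z^\sigma Y^j][\hat U(I-W)^{-1}]_{vb}$. In the first case of (15), let $\Omega=\omega$. In the second, let $\Omega(\sigma,j)=\sum_{\sigma'\le\sigma}\omega(\sigma',j)$.

Expand $(I-yA)^{-1}=\sum_pU(yA_+U)^p$ entry by entry. Only $p\le\sigma$ contributes. By (6), each term is a positive term of $\hat UW^p$, evaluated at $Y=1/(1-y)$, times $y^p$ and $p+1$ functions $\phi_{aa'}(y)$. By Lemma A.2, the number (15) equals
$$
\big(1+O(\sigma^2/k)\big)\sum_{j\ge1}\Omega(\sigma,j)\frac{k^{j-1}}{(j-1)!}+O(e^{-ck})\,\Omega(\sigma,0).\tag{16}
$$

*Step 2: three properties of $\Omega$.* Write $\delta=\sigma-\gamma_*j$, and set $\Omega(\sigma,j)=0$ for $j\notin\mathbb N_0$. We claim that there is $\varrho_*>0$ such that, for large $\sigma$:

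1. $\Omega(\sigma,j)=0$ if $\delta<-C$, and always $\Omega(\sigma,j)\le\sigma^{C(1+|\delta|)}\varrho_*^\sigma$.
2. For fixed $\delta$, the sequence $\sigma\mapsto\Omega(\sigma,(\sigma-\delta)/\gamma_*)$ is regular.
3. Either $\Omega(\sigma,\cdot)\equiv0$, or $\Omega(\sigma,j)\ge c\varrho_*^\sigma$ for some $j$ with $|\delta|\le C$.

We have $\hat U(I-W)^{-1}=\hat U+\hat U(I-W)^{-1}W$. In the last term, the middle factor may be restricted to $\mathcal V_+$, since the other rows of $W$ vanish. For $\sigma\ge1$, the number $\omega(\sigma,j)$ is therefore a fixed positive combination of total weights of paths in $\Gamma$. In each summand the endpoints are fixed, and the length and gain differ from $\sigma$ and $j$ by constants. Given the length, prescribing the gain is the same as prescribing the defect to be $\delta$ plus a constant.

Subdivide every edge of $\Gamma$ into edges of unit length. Share its defect equally among them, and put its weight on the first. Scale the defects to integers. The enumerator matrix of the defects satisfies the hypotheses of Lemma V.2, because every zero-defect edge lies on a zero-defect cycle. That lemma gives properties 1–3 for $\omega$.

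In the cumulative case, only terms with $\sigma-\sigma'\le\delta+C$ are nonzero, so properties 1 and 2 persist. Property 3 persists because the set of $\sigma'$ with $\omega(\sigma',\cdot)\not\equiv0$ contains an infinite arithmetic progression. Indeed, $A$ is irreducible and $A_+\neq0$.

*Step 3: truncation.* If $\Omega(\sigma,\cdot)\equiv0$, then (16) is zero. Otherwise, compare each term with the term supplied by property 3. Lowering $j$ by one multiplies $k^{j-1}/(j-1)!$ by at most $C\sigma/k$. The terms with $\delta>J$ therefore have total relative size at most
$$
C\sum_{\delta>J}\sigma^{C(1+\delta)}(C\sigma/k)^{(\delta-C)/\gamma_*}.
$$
This is $O(1/k)$ if $\varepsilon$ is small and the constant $J$ is large. The last term of (16) has relative size at most $e^{-ck}\sigma^{C\sigma}=O(1/k)$.

Only finitely many values of $\delta$ remain. For each, apply property 2 and Stirling's formula. Since $\gamma_*=q\gamma$, we have $j=s/\gamma+\text{const}$. Also $k^{j-1}=(n/D)^{j-1}(1+O(s/n))$. Each nonzero term thus takes the form stated in the theorem, with relative error $O(1/s)$. Finally, $n_0$ and the relevant residue of $\sigma$ are determined by $(t,n)$ modulo a fixed integer. ∎

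*Proof of Theorem III.1.* Let $n=\lfloor t/T_{\min}\rfloor$. Every path counted by $N_v(t,n)$ has excess less than $T_{\min}$. Its reduced cost is thus bounded, so it has a bounded number of noncritical edges. Its other edges lie in affordable components. If there are no such components, then $n$ is bounded. Otherwise $N_v(t,n)\le n^C\max\rho_{\mathcal K}^n$, where the maximum is over the affordable components.

Conversely, fix a path from $v$ that meets $\mathcal K$ and has excess less than $T_{\min}$. Inserting closed paths of $\mathcal K$ does not change the excess. By (F1), this gives at least $c\rho_{\mathcal K}^n$ paths of length $n$, for all large $n$ in an arithmetic progression. Let $t$ be the largest integer below $(n+1)T_{\min}$. All these paths have cost at most $t$, and $\lfloor t/T_{\min}\rfloor=n$ because $T_{\min}\ge1$. ∎

### C. Details of Example III.8

Here $T_{\min}=\gamma=1$ and $\beta=L=2$. A path from $v$ of excess at most $s$ has $j\le s$ noncritical edges. If $j=s$, they must all be the loop of cost 2 at $v$. For smaller $j$, there are at most $3^j\binom nj$ paths. Since $3^ss/n\to0$,
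$$
N_v(t,n)\sim\binom ns\asymp s^{-1/2}(en/s)^s .
$$
The saddle point is $x=\frac s{2n}(1+O(s/n))$. In (14), keep only the paths that stay at $v$ and have cost congruent to $t$ modulo 2. The main term of (3) is then at least
$$
c\,s^{-1/2}x^{-s}(1+x)^n\asymp s^{-1/2}(2\sqrt e\,n/s)^s .
$$
The ratio of the main term to $N_v(t,n)$ is at least $c(2/\sqrt e)^s$, which grows like a positive power of $n$.

## VIII. Conclusion

We have found the first-order asymptotics of the number of cost-limited words for every budget, and the capacity at the threshold left open in [2]. Near the minimum cost, the Perron root still fixes the saddle point and the variance, but further eigenvalues and roots of unity enter the amplitude. At logarithmic slack, a single saddle point can cease to be sufficient, and finitely many Poisson-type terms compete. We have not optimized $K$, $L$, or $\varepsilon$. Several simultaneous costs and nondeterministic graphs are not covered.

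## Appendix: Auxiliary Results

The first lemma is known in max algebra as strict visualization [21].

**Lemma A.1.** *Let $f$ be a rational-valued edge function on a strongly connected graph, with nonnegative sum on every cycle. There is a rational-valued vertex function $h$ such that $f(e)+h(a)-h(b)\ge0$ for each edge $e:a\to b$. Equality holds exactly when $e$ lies on a cycle of sum zero.*

*Proof.* Let $\operatorname{dist}(o,a)$ be the least sum of $f$ over paths from $o$ to $a$. Let $h(a)$ be its average over all vertices $o$. Each number $f(e)+\operatorname{dist}(o,a)-\operatorname{dist}(o,b)$ is nonnegative. For $o=b$, it equals the least sum of a cycle through $e$. This gives strict inequality off the zero cycles. On a zero cycle, the modified values are nonnegative and sum to zero, so they all vanish. ∎

**Lemma A.2.** *Fix finitely many functions that are analytic on a disc about $0$ of radius greater than 1 and equal 1 at $y=1$. Let $\Phi$ be a product of at most $2p+1$ of them, with repetition allowed. Suppose that $p\le k^{1/3}$ and $k$ is large. Then $[y^k]\Phi=O(e^{-ck})$, and for $1\le j\le p+1$,*
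$$
[y^k]\frac{\Phi(y)}{(1-y)^j}=\frac{k^{j-1}}{(j-1)!}\left(1+O\Big(\frac{(p+1)^2}k\Big)\right).
$$

*Proof.* Move the Cauchy contour to a fixed circle of radius greater than 1. The integral there is $O(C^{p+1}e^{-ck})=O(e^{-c'k})$. For $j\ge1$, the substitution $y=e^{-\xi}$ shows that the pole at 1 contributes
$$
[\xi^{j-1}]\,e^{k\xi}\Theta(\xi),\qquad\Theta(\xi)=\Phi(e^{-\xi})\Big(\frac{\xi}{1-e^{-\xi}}\Big)^j .
$$
The function $\Theta$ is a product of $O(p+1)$ factors, each $1+O(|\xi|)$. It is therefore bounded for $|\xi|\le c/(p+1)$, so $|[\xi^i]\Theta|\le(C(p+1))^i$. Since $\Theta(0)=1$, the contribution is
$$
\frac{k^{j-1}}{(j-1)!}\Bigg(1+O\Big(\sum_{i\ge1}\big(C(p+1)j/k\big)^i\Big)\Bigg).
$$
The contour error is absorbed because $k^{j-1}/(j-1)!\ge1$. ∎

## References

[1] C. E. Shannon, "A mathematical theory of communication," *Bell Syst. Tech. J.*, vol. 27, 1948.

[2] A. Lenz, S. Melczer, C. Rashtchian, and P. H. Siegel, "Multivariate analytic combinatorics for cost constrained channels," *IEEE Trans. Inf. Theory*; arXiv preprint, Nov. 2021.

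[3] H. D. Miller, "A convexity property in the theory of random variables defined on a finite Markov chain," *Ann. Math. Statist.*, vol. 32, 1961.

[4] T. Höglund, "Central limit theorems and statistical inference for finite Markov chains," *Z. Wahrsch. Verw. Gebiete*, vol. 29, 1974.

[5] E. A. Bender, L. B. Richmond, and S. G. Williamson, "Central and local limit theorems applied to asymptotic enumeration III: Matrix recursions," *J. Combin. Theory Ser. A*, vol. 35, 1983.

[6] T. Höglund, "A unified formulation of the central limit theorem for small and large deviations from the mean," *Z. Wahrsch. Verw. Gebiete*, vol. 49, 1979.

[7] D. Gardy, "Some results on the asymptotic behaviour of coefficients of large powers of functions," *Discrete Math.*, vol. 139, 1995.

[8] V. De Angelis, "Asymptotic expansions and positivity of coefficients for large powers of analytic functions," *Int. J. Math. Math. Sci.*, pp. 1003–1025, 2003.

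[9] V. De Angelis, "Estimating the $k$th coefficient of $(f(z))^n$ when $k$ is not too large," arXiv:2307.09471.

[10] J. L. Jensen, "On a saddlepoint approximation to the Markov binomial distribution," *Braz. J. Probab. Stat.*, vol. 27, pp. 150–161, 2013.

[11] B. Marcus and S. Tuncel, "Entropy at a weight-per-symbol and embeddings of Markov chains," *Invent. Math.*, vol. 102, 1990.

[12] M. Akian, R. Bapat, and S. Gaubert, "Min-plus methods in eigenvalue perturbation theory and generalised Lidskii–Vishik–Ljusternik theorem," arXiv:math/0402090.

[13] J.-R. Chazottes, J.-M. Gambaudo, and E. Ugalde, "Zero-temperature limit of one-dimensional Gibbs states via renormalization: The case of locally constant potentials," arXiv:0903.1212.

[14] P. Turán, *On a New Method of Analysis and Its Applications*. Wiley, 1984.

[15] M. Michelen and J. Sahasrabudhe, "A characterization of polynomials whose high powers have non-negative coefficients," *Discrete Anal.*, 2020:20.

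[16] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. Cambridge Univ. Press, 2012.

[17] T. Kato, *Perturbation Theory for Linear Operators*. Springer, 1966.

[18] R. Yao, "A proof of the steepest increase conjecture of a phase-type density," *Stoch. Models*, vol. 18, 2002.

[19] J. Berstel and C. Reutenauer, *Noncommutative Rational Series with Applications*. Cambridge Univ. Press, 2011.

[20] N. Dmitriev and E. Dynkin, "On characteristic roots of stochastic matrices," *Izv. Akad. Nauk SSSR Ser. Mat.*, vol. 10, 1946.

[21] S. Sergeev, H. Schneider, and P. Butkovič, "On visualization scaling, subeigenvectors and Kleene stars in max algebra," *Linear Algebra Appl.*, vol. 431, 2009.
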